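# The decomposition theorem for immersions of product manifolds with arbitrary orthogonal metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tojeiro described the isometric immersions of a product manifold into a space form whose second fundamental form is adapted to the product, assuming that the metric is polar. We prove a decomposition theorem for every metric for which the factors are orthogonal: the normal bundle splits over the factors, and the immersion is a product of immersions in suitable orthogonal product coordinates of the ambient space. We also give a global closed formula for immersions with any number of spherical factors. It contains Tojeiro's partial tubes and the Ribaucour partial tubes of Chion and Tojeiro, and it extends Nölker's theorem to all twisted products.

## 1. Introduction

Manifolds are smooth and connected. Let $M=M_1\times\dots\times M_r$, let $E_i$ be the distribution tangent to the $i$-th factor, and let $\mathbb Q^N$ be the simply connected space form of curvature $\epsilon\in\{0,\pm1\}$.

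An immersion $f\colon M\to\mathbb Q^N$ is **adapted** if the $E_i$ are mutually orthogonal for the induced metric and the second fundamental form satisfies $\alpha(E_i,E_j)=0$ for $i\ne j$. A factor is **spherical** if its leaves are umbilical in $M$ with parallel mean curvature vector. A metric is **twisted** if it equals $\sum\rho_i^2\gamma_i$, where $\gamma_i$ is a metric on $M_i$ and $\rho_i$ is any positive function on $M$.

### Previous results

Adapted immersions have been described under successively weaker restrictions on the metric.

- Moore [M] treated Riemannian products and Nölker [N] warped products. There $f=\Psi\circ(f_1\times\dots\times f_r)$, where $\Psi$ is a warped product representation of $\mathbb Q^N$.
- Tojeiro [T1, T2] treated metrics conformal to these. The paper [T1] also contains a decomposition theorem for twisted products of two factors.
- The main theorem of [T3] treats *polar* metrics $g_0(x_0)+\sum_a g_a(x_0,x_a)$. There $f$ is a partial tube over a product of immersions.
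- The strongest results I know are due to Chion and Tojeiro [CT]. An adapted immersion of a product of two factors, one of them spherical, is a *Ribaucour partial tube*. From this they describe the adapted immersions whose metric is conformal to a polar metric.

All these results require at least one factor to be umbilical.

### Arbitrary metrics

An **orthogonal representation** is a local diffeomorphism $\Psi$ from an open subset of a product $\bar M_1\times\dots\times\bar M_r$ into $\mathbb Q^N$ such that the factors are orthogonal for the induced metric.

Let $f_i\colon M_i\to\bar M_i$ be immersions whose product lands in the domain of $\Psi$. They are **admissible** if, for each $i$, the orthogonal complement of $f_{i*}T_{x_i}M_i$ in $T\bar M_i$, computed with the metric at $(f_1(x_1),\dots,f_r(x_r))$, depends only on $x_i$. If the metric of $\Psi$ is twisted, in particular if it is warped, all immersions are admissible.

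**Theorem 1.** *Let $M$ be simply connected. An immersion $f\colon M\to\mathbb Q^N$ is adapted if and only if*
$$f=\Psi\circ(f_1\times\dots\times f_r)$$
*for an orthogonal representation $\Psi$ and admissible immersions $f_i$.*

*In that case the normal bundle of $f$, with its metric and connection, is isomorphic to $\bigoplus_i\pi_i^*V_i$, where $V_i$ is a Euclidean vector bundle with metric connection over $M_i$. One can take $\bar M_i=V_i$, with $f_i$ the zero section.*

In particular, the normal holonomy group is a direct product of groups, one for each factor, acting on mutually orthogonal subspaces.

### A closed formula

Let $M=L\times M_1\times\dots\times M_k$, with points $(y,x_1,\dots,x_k)$. Here $L$ may be a point. By **data** we mean:

- an immersion $g\colon L\to\mathbb R^N$ and mutually orthogonal subspaces $T_1,\dots,T_k$ of the Euclidean space of its parallel normal fields;
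- maps $C_j\colon L\to\mathbb R^N$ whose differentials are tangent to $g$, and functions $\sigma_j,K_{ij}$ on $L$, such that
$$d\sigma_j=-\langle C_j,dg\rangle,\qquad dK_{ij}=\langle C_i,dC_j\rangle,\qquad K_{ij}+K_{ji}=\langle C_i,C_j\rangle;\tag{1}$$
- arbitrary immersions $v_j\colon M_j\to T_j\cup\{\infty\}$.

The data define
$$f=g+\sum_j\lambda_j\,(C_j+v_j),\qquad\text{where}\quad\sum_j\Big(K_{ij}+\langle C_i,v_j\rangle+\tfrac12\delta_{ij}|v_j|^2\Big)\lambda_j=\sigma_i .\tag{2}$$

To allow the value $\infty$, regard the sphere $T_j\cup\{\infty\}$ as the projectivized cone $|u|^2=2qw$ in $T_j\times\mathbb R^2$. Choose a smooth nowhere zero lift $(u_j,q_j,w_j)$ of $v_j=u_j/q_j$. Then (2) reads
$$f=g+\sum_j\mu_jH_j,\quad\Omega\mu=\sigma,\qquad H_j=u_j+q_jC_j,\quad\Omega_{ij}=\delta_{ij}w_j+\langle C_i,u_j\rangle+K_{ij}q_j,\tag{3}$$
and $f$ does not depend on the lifts. Write $d_y$ for the differential along $L$. A point is **regular** if $\det\Omega\neq0$, all $\mu_j\ne0$, and $dg+\sum\mu_jd_yH_j$ is injective on $T_yL$.

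**Theorem 2.**

*(a) On the set of regular points, (3) is an adapted immersion for which $M_1,\dots,M_k$ are spherical.*

*(b) Every adapted immersion $f\colon L\times M_1\times\dots\times M_k\to\mathbb R^N$ for which $M_1,\dots,M_k$ are spherical is given globally by (3), with all points regular. Neither completeness nor simple connectivity is needed.*

*(c) Let $L=\prod L_l$. Such an $f$ is adapted to the finer product if and only if the data can be chosen so that $g$ is adapted and all $dC_j$ and $du$, $u\in T_j$, map each $TL_l$ into $g_*TL_l$.*

The case $k=1$ of (a) and (b) is the characterization of Ribaucour partial tubes in [CT]. We recover the main theorem of [T3] in Section 7.

**Theorem 3.** *Let $f\colon\prod M_i\to\mathbb R^N$ be an immersion of a simply connected product.*

*(a) If $f$ is adapted, $\Psi$ in Theorem 1 can be chosen so that every spherical factor remains spherical.*

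*(b) The immersion $f$ is adapted with twisted metric if and only if $f=\Psi\circ\prod f_i$, where $\Psi$ is an orthogonal representation with twisted metric and the $f_i$ are arbitrary immersions. If all $M_i$ are curves, we allow one additional factor of $M$ consisting of a point.*

*(c) If $f$ is adapted with twisted metric and all $\dim M_i\ge2$, then $f$ is given by (2) with $L$ a point. The data $g,C_j,\sigma_j,K_{ij}$ are then constants, and $\Psi$ is rational. Simple connectivity is not needed here.*

Part (b) is Nölker's theorem for twisted products. Diallo and Massamba [DM] asked for such an extension for two factors. They also asked that $\Psi$ have dense image, which I do not claim.

**Corollary 4.** *Let $f\colon M\to\mathbb R^N$ be adapted and $\dim M_i\geq2$. Suppose that, on a dense set, the shape operators have no common nonzero proper invariant subspace in $E_i$. Then $M_i$ is spherical. If this holds for every factor, $f$ is given by (2) with constant data.*

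**Scope and credit.** Theorem 1 reduces the general problem to codimension zero. I do not classify all orthogonal representations, which include all orthogonal coordinate systems. For fixed $x$, formula (2) is a vectorial Ribaucour transform of $g$ in the sense of [LM, DFT]. The idea of letting Ribaucour data vary over a fibre is taken from [CT]. The use of traces of commutators of shape operators is inspired by Olmos [O]. The main new steps are Proposition 5 and Lemma 9.

## 2. Basic identities

Vector fields are coordinate fields of product charts unless stated otherwise. For $Z\perp E_i$, define a symmetric endomorphism $B^i_Z$ of $E_i$ by
$$\langle B^i_ZX,X'\rangle=\tfrac12Z\langle X,X'\rangle=-\langle\nabla_XX',Z\rangle .$$
Since the factors are orthogonal, the Koszul formula gives
$$\nabla_XY=B^i_YX+B^j_XY\qquad(X\in E_i,\ Y\in E_j,\ i\neq j).\tag{4}$$

Let $f$ be adapted, and let $A^i_\xi$ be the restriction of the shape operator $A_\xi$ to $E_i$. For $X,X'\in E_i$ and $Z$ in another factor,
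$$(\nabla_X\alpha)(X',Z)=-\alpha(\nabla_XX',Z)-\alpha(X',B^i_ZX).$$
By the Codazzi equation this is symmetric in $X,X'$. Hence
$$[A^i_\xi,B^i_Z]=0 .\tag{5}$$

Next let $X,X'\in E_i$, and let $Y,Y'$ belong to factors other than the $i$-th. Then
$$\langle\alpha(X,X'),\alpha(Y,Y')\rangle+\epsilon\langle X,X'\rangle\langle Y,Y'\rangle=-\tfrac12YY'\langle X,X'\rangle-\tfrac12XX'\langle Y,Y'\rangle+\langle\nabla_XY',\nabla_{X'}Y\rangle-\langle\nabla_XX',\nabla_YY'\rangle.\tag{6}$$
This is the Gauss equation. To check it, view $\mathbb Q^N$ in its standard flat ambient space and expand $Y\langle f_{XX'},f_{Y'}\rangle-X\langle f_{X'Y},f_{Y'}\rangle$. Use $\langle f_{XX'},f_{Y'}\rangle=-\frac12Y'\langle X,X'\rangle$ and $\langle f_{X'Y},f_{Y'}\rangle=\frac12X'\langle Y,Y'\rangle$.

## 3. Proof of Theorem 1

Let $f$ be adapted, with normal bundle $\nu$. The Ricci equation $\langle R^\perp(X,Y)\xi,\eta\rangle=\langle[A_\xi,A_\eta]X,Y\rangle$ gives $R^\perp(E_i,E_j)=0$ for $i\ne j$. Put
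$$I_i(p)=\operatorname{span}\{R^\perp(X,X')\xi:\ X,X'\in E_i(p),\ \xi\in\nu_p\}.$$

**Proposition 5.** *At every point, $I_i\perp I_j$ for $i\ne j$.*

*Proof.* Fix $p$. Let $\mathcal C_i\subset\operatorname{End}E_i(p)$ be the span of the operators $[A^i_\xi,[A^i_\eta,A^i_\zeta]]$, and set
$$\mathcal K_i=\{S\in\operatorname{End}E_i(p):\ \operatorname{tr}(cS)=0\text{ for all }c\in\mathcal C_i\}.$$

We claim that $\mathcal K_i$ contains the identity and all operators $B^i_Z$, $B^i_ZB^i_{Z'}$ and $Z'(B^i_Z)$. The last is the entrywise derivative of the matrix of $B^i_Z$ in a product chart.

Write $c=[a,b]$ with $a=A^i_\xi$ and $b=[A^i_\eta,A^i_\zeta]$, and extend $\xi,\eta,\zeta$ to smooth normal fields. If $S$ commutes with $b$, then $\operatorname{tr}(cS)=\operatorname{tr}(a[b,S])=0$. By (5) this handles all but the derivative, and it shows that $\operatorname{tr}(cB)\equiv0$ near $p$ for $B=B^i_Z$. Differentiating,
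$$\operatorname{tr}(c\,Z'B)=-\operatorname{tr}\big((Z'a)[b,B]\big)-\operatorname{tr}\big((Z'b)[B,a]\big)=0.$$
This proves the claim.

Now take $Y,Y'\in E_j$ in (6). Let $Z$ be the $E_i^\perp$-component of $\nabla_YY'$, and $Z'$ the $E_i$-component of $\nabla_XX'$. Then
$$\begin{aligned}
\tfrac12YY'\langle X,X'\rangle&=\langle(Y(B^i_{Y'})+2B^i_YB^i_{Y'})X,X'\rangle,\\
\langle\nabla_XY',\nabla_{X'}Y\rangle&=\langle B^i_YB^i_{Y'}X,X'\rangle+\langle B^j_XB^j_{X'}Y,Y'\rangle,\\
-\langle\nabla_XX',\nabla_YY'\rangle&=\langle B^i_ZX,X'\rangle+\langle B^j_{Z'}Y,Y'\rangle,
\end{aligned}$$
and $\frac12XX'\langle Y,Y'\rangle$ is analogous to the first line. Thus at $p$
$$\langle\alpha(X,X'),\alpha(Y,Y')\rangle=\langle S_{YY'}X,X'\rangle+\langle S'_{XX'}Y,Y'\rangle$$
with $S_{YY'}\in\mathcal K_i$ and $S'_{XX'}\in\mathcal K_j$. For an orthonormal basis $(\xi_m)$ of $\nu_p$, this says
$$\sum_mA^i_{\xi_m}\otimes A^j_{\xi_m}\in\mathcal K_i\otimes\operatorname{End}E_j+\operatorname{End}E_i\otimes\mathcal K_j .$$
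Pair this tensor with $\mathcal C_i\otimes\mathcal C_j$ by the trace. It follows that the subspaces
$$U_i=\Big\{\sum_m\operatorname{tr}(cA^i_{\xi_m})\,\xi_m:\ c\in\mathcal C_i\Big\}$$
are mutually orthogonal.

It remains to show $I_i\subset U_i$. If $\xi\perp U_i$, then for every normal $\eta$,
$$0=\operatorname{tr}\big([A^i_\eta,[A^i_\eta,A^i_\xi]]A^i_\xi\big)=\|[A^i_\xi,A^i_\eta]\|^2 .$$
So $R^\perp(X,X')\xi=0$ for $X,X'\in E_i$. As $R^\perp(X,X')$ is skew, its image lies in $U_i$. ∎

**Lemma 6.** *Let $M$ be simply connected, and let $\nu_i$ be the smallest parallel subbundle of $\nu$ containing every $I_i(p)$. Then $\nu=\nu'\oplus\nu_1\oplus\dots\oplus\nu_r$ orthogonally, where $\nu'$ is spanned by the parallel normal fields. Moreover $\nu_i\cong\pi_i^*V_i$ as a Euclidean bundle with connection, and $\nu_i=0$ if $\dim M_i=1$.*

*Proof.* Let $X,X'\in E_i$, and let $Z$ belong to another factor. Since the mixed curvature vanishes, the second Bianchi identity gives $\nabla^\perp_Z(R^\perp(X,X'))=0$. So $I_i$ is invariant under parallel transport along paths on which $x_i$ is constant.

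Fix $o\in M$. The fibre $\nu_i(o)$ is spanned by the spaces $\tau_c^{-1}I_i(c(1))$, where $c=(c_1,\dots,c_r)$ is a path from $o$ and $\tau_c$ is parallel transport. The pullback of $\nu$ to $[0,1]^r$ by $c_1\times\dots\times c_r$ is flat. We may therefore compute $\tau_c$ by moving first along $c_i$ and then in the other factors. Hence $\tau_c^{-1}I_i(c(1))$ depends only on $c_i$. Any two paths $c_i,c_j$ with $i\neq j$ are components of a single $c$, so Proposition 5 gives $\nu_i\perp\nu_j$.

The orthogonal complement $\nu'$ of $\bigoplus\nu_i$ is flat, hence spanned by parallel fields. Conversely, a parallel field is annihilated by $R^\perp$, so it is orthogonal to all $\nu_i$.

On $\nu_i$ we have $R^\perp(Z,\cdot)=0$ for every $Z\perp E_i$. In particular $\nu_i$ is flat on each simply connected slice $\pi_i^{-1}(x_i)$. Let $V_i(x_i)$ be its space of parallel sections on that slice. For $X\in E_i$, the operator $\nabla^\perp_X$ commutes with $\nabla^\perp_Z$, so it descends to a connection on $V_i$. The last assertion is clear. ∎

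**Construction of $\Psi$.** Add the trivial bundle $\nu'$ to $V_1$. Then the total space of $\nu$ is $V_1\times\dots\times V_r$. For $\xi\in\nu_p$ set
$$\Psi(\xi)=\frac{(1-s)f(p)+\xi}{1+s}\in\mathbb Q^N,\qquad s=\frac{\epsilon|\xi|^2}{4}.\tag{7}$$
The horizontal lift of $X\in E_i$ is sent to
$$(1+s)^{-1}f_*\big((1-s)X-A_\xi X\big)\in f_*E_i.$$
On the fibre $\nu_p$, the map $\Psi$ is a translation or an inverse stereographic projection. So it is conformal there, and its derivative is orthogonal to $f_*T_pM$.

The tangent space of $V_i$ is the sum of the horizontal lift of $E_i$ and the fibre of $V_i$. Hence these tangent spaces have mutually orthogonal images, and $\Psi$ is an orthogonal representation near the zero section, where it restricts to $f$. The normal space of the zero section in $V_i$ is the fibre of $V_i$, whatever the other coordinates are. So the zero sections are admissible.

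**The converse.** Let $f=\Psi\circ\prod f_i$ with admissible $f_i$, and regard $M_i$ locally as a submanifold of $\bar M_i$. The factors of $M$ are orthogonal. Let $X\in TM_i$ and $Y\in TM_j$ with $i\ne j$, and let $\xi\in T\bar M_i$ be normal to $M_i$. Admissibility gives $\langle\bar B^i_YX,\xi\rangle=\frac12Y\langle X,\xi\rangle=0$. Thus $\bar B^i_YX$ is tangent to $M$, and so is $\bar B^j_XY$. By (4) for the ambient product, $\alpha(X,Y)=0$. ∎

## 4. A superposition principle

From now on $\epsilon=0$. Let $f$ be adapted. Call a function $\psi$ on $M$ **adapted** if $\operatorname{Hess}\psi(E_i,E_j)=0$ for $i\neq j$. The components of $f$ are adapted, and so is $|f-z|^2$ for each $z\in\mathbb R^N$.

The distribution $E_j$ is umbilical exactly when every $B^j_Z$ is scalar. Equivalently, the metric on $E_j$ is $\rho_j^2\gamma_j$ with $\gamma_j$ a metric on $M_j$ and $\rho_j>0$. In that case $B^j_Z=(Z\log\rho_j)I$.

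**Lemma 7.** *An umbilical factor $M_j$ is spherical if and only if $\rho_j$ is adapted. This always holds if $\dim M_j\ge2$. When it holds, $\rho_j\,a(x_j)$ is adapted for every function $a$ on $M_j$.*

*Proof.* Write $\rho=\rho_j$, and let $X\in E_j$. The mean curvature normal $\eta$ satisfies $\langle\eta,Z\rangle=-Z\log\rho$ for $Z\perp E_j$. Differentiating and using (4),
$$\langle\nabla_X\eta,Z\rangle=-\rho^{-1}\operatorname{Hess}\rho(X,Z).$$
If $Z,Z'$ lie in two different factors other than $M_j$, then (6) reduces to
$$0=-\rho\,\gamma_j(X,X)\operatorname{Hess}\rho(Z,Z').$$
These two identities prove the first assertion.

For $X,X',X''\in E_j$, the Gauss equation shows that $R(X,X')X''\in E_j$. So the Codazzi equation of a leaf in $M$ reads $\langle X',X''\rangle\nabla^\perp_X\eta=\langle X,X''\rangle\nabla^\perp_{X'}\eta$. If $\dim M_j\geq2$, this forces $\nabla^\perp\eta=0$.

Finally, (4) gives $\operatorname{Hess}a(X,Z)=-(Z\log\rho)Xa$, whence $\operatorname{Hess}(\rho a)(X,Z)=0$. On a pair $Z,Z'$ as above, every term of the product rule vanishes. ∎

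**Lemma 8.** *On a product with orthogonal factors, an adapted function that vanishes on all the leaves through a point $o$ vanishes identically.*

*Proof.* By (4), adapted functions restrict to adapted functions on subproducts. By induction it suffices to treat two factors.

Choose paths $c_1(s),c_2(t)$ starting at $o_1,o_2$, with $s,t\in[0,1]$, and frames along them. Let $p_i(s,t)$ be the vector of components of $d\psi|_{E_i}$ at $(c_1(s),c_2(t))$. Then $p_1(s,0)=0=p_2(0,t)$. Adaptedness expresses $\partial_tp_1$ and $\partial_sp_2$ linearly in $(p_1,p_2)$, with bounded coefficients. Hence $m(\tau)=\max_{s+t\le\tau}(|p_1|+|p_2|)$ satisfies $m(\tau)\le\mathrm{const}\int_0^\tau m$. Gronwall's inequality gives $d\psi=0$. ∎

Now let $f$ be as in Theorem 2(b), and fix $o\in\prod M_j$. For a function $\psi$ on $M$ put
$$\psi^0(y)=\psi(y,o),\qquad\psi^j(y,x_j)=\psi(y,o_1,\dots,x_j,\dots,o_k),\qquad\Delta_j\psi=\frac{\psi^j-\psi^0}{\rho_j^{\,j}} .$$
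Set $g=f^0$ and $\sigma_j=\rho_j^0$.

**Lemma 9.** *There are endomorphisms $S_j(y,x_j)$ of $T_yL$ such that every adapted $\psi$ satisfies*
$$\psi=\psi^0+\sum_j\rho_j\,\Delta_j\psi,\tag{8}$$
$$d_y\Delta_j\psi=d\psi^0\circ S_j.\tag{9}$$
*Moreover,*
$$\langle f^j-g,dg\rangle=-\frac{|f^j-g|^2}{2\sigma_j}\,d\sigma_j.\tag{10}$$
*If $L=\prod L_l$ and $f$ is adapted to the finer product, then $S_j$ preserves each $TL_l$.*

*Proof.* On a slice $\{y\}\times\prod M_j$, both sides of (8) are adapted by Lemma 7. They agree on the leaves through $o$, so Lemma 8 gives (8).

Let $c(t)$ be a path from $(y,o)$ that moves only the $j$-th coordinate, from $o_j$ to $x_j$. Transport $Y_0\in T_yL$ along $c$ to vectors $Y_t\in T_yL$, by requiring that the $TL$-component of $\nabla_{\dot c}Y_t$ vanish. By (4),
$$\nabla_{\dot c}Y_t=\beta\dot c,\qquad\beta=Y_t\log\rho_j.$$
So $\frac d{dt}(Y_t\psi)=\beta\frac d{dt}\psi$ for every adapted $\psi$. Taking $\psi=\rho_j$ shows that $\beta$ is constant. Therefore
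$$Y_1\psi^j=Y_0\psi^0+\beta(\psi^j-\psi^0),\qquad\beta=Y_1\log\rho_j^{\,j}=Y_0\log\sigma_j.\tag{11}$$
It follows that $Y_1\Delta_j\psi=d\psi^0(Y_0-Y_1)/\rho_j^{\,j}$. As $Y_0\mapsto Y_1$ is a linear isomorphism, (9) holds with $S_jY_1=(Y_0-Y_1)/\rho_j^{\,j}$. For a finer product, (4) shows that the transport preserves each $TL_l$.

Apply (11) to $f$, and to $\frac12|f-z|^2$ with the constant $z=g(y)$:
$$Y_1f^j=Y_0g+\beta(f^j-g),\qquad\langle f^j-g,Y_1f^j\rangle=\tfrac12\beta|f^j-g|^2 .$$
Substituting the first equation in the second gives (10). ∎

## 5. Proof of Theorem 2

### The direct statements

Let $H,U,C$ be the matrices with columns $H_j,u_j,C_j$. Put $D=\operatorname{diag}(q_j)$ and $W=\operatorname{diag}(w_j)$. Then
$$H=U+CD,\qquad\Omega=W+C^tU+KD,\qquad U^tU=2DW.$$
Together with (1), this gives $H^tH=D\Omega+\Omega^tD$.

Since $d_yH_j$ is tangent to $g$, we can write $d_yH_j=dg\circ S_j$. By (1), the $j$-th column of $\Omega$ satisfies $d_y\Omega_j=C^td_yH_j=-d\sigma\circ S_j$. Put $P=I+\sum\mu_jS_j$, which is invertible at regular points.

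*The metric.* Let $d_x$ be the differential along $\prod M_j$. Define the one-forms
$$e=dg\circ P+(d_xU)\mu,\qquad c=(dD)\mu,\qquad m=(dW)\mu,$$
$$a=dg+(dH)\mu=e+Cc,\qquad b=(d\Omega)\mu-d\sigma=C^te+Kc+m .$$
Differentiating (3) gives $df=a-H\Omega^{-1}b$. Differentiating $|u_j|^2=2q_jw_j$ gives $U^te=Dm+Wc$, and hence $H^ta=Db+\Omega^tc$. Combining this with the formula for $H^tH$,
$$|df|^2=|a|^2-2\langle b,c\rangle=|e|^2-2\langle m,c\rangle=|dg\circ P|^2+\sum_j\mu_j^2\gamma_j,\tag{12}$$
where $\gamma_j=|d_xu_j|^2-2\,dq_j\,dw_j$. The form $\gamma_j$ is a positive multiple of the pullback of the round metric by $v_j$. So it is positive definite exactly when $v_j$ is an immersion. At regular points, therefore, $f$ is an immersion, the factors are orthogonal, and each $M_j$ is umbilical with $\rho_j=|\mu_j|$.

*Mixed derivatives.* Let $\hat f=(f,\mu)$ and $\hat g=(g,0)$, with values in $\mathbb R^{N+k}$. Let $\hat H$ be $H$ with the $k\times k$ identity matrix appended below it, so that $\hat f=\hat g+\hat H\mu$. Put
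$$G=\hat H\Omega^{-1},\qquad\theta=d\hat g+G\,d\sigma,\qquad\theta_j(X)=X\hat H_j-G\,X\Omega_j\quad(X\in TM_j).$$
For $Y\in TL$ we have $Y\hat H_j-G\,Y\Omega_j=\theta(S_jY)$. Hence
$$Y\hat f=\theta(PY),\qquad X\hat f=\mu_j\theta_j(X).$$
At regular points $\theta$ and $\theta_j$ thus take values in $\mathcal T=\operatorname{im}d\hat f$. So do the columns of $dG=(d\hat H-G\,d\Omega)\Omega^{-1}$.

For $X'\in TM_i$ with $i\ne j$, we have
$$X'\theta_j(X)=-(X'G)\,X\Omega_j,\qquad X\theta=(XG)\,d\sigma.$$
Therefore $ZZ'\hat f\in\mathcal T$ whenever $Z,Z'$ belong to different factors. Write $ZZ'\hat f=d\hat f(Z'')$. The $\mathbb R^N$-component says that $\alpha(Z,Z')=0$ and $Z''=\nabla_ZZ'$. The $\mathbb R^k$-component then says that the $\mu_j$ are adapted. Lemma 7 completes the proof of (a).

Suppose the data are as in (c). Then $P$ preserves each $TL_l$, so these spaces are orthogonal by (12). Let $Y,Y'$ belong to different factors of $L$. The form $\alpha_g$ vanishes on $(Y',PY)$, and so does
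$$\operatorname{Hess}^g\sigma_j=-\langle dC_j,dg\rangle-\langle C_j,\alpha_g\rangle.$$
Hence $Y'Y\hat f=\theta(\nabla^g_{Y'}PY)+(Y'G)\,d\sigma(PY)\in\mathcal T$, and $\alpha(Y,Y')=0$. This proves the "if" part of (c).

### The converse statements

Keep the notation of Lemma 9, and define
$$H_j=\Delta_jf,\qquad\Omega_{ij}=\delta_{ij}-\Delta_j\rho_i,\qquad q_j=\frac{|f^j-g|^2}{2\sigma_j\rho_j^{\,j}} .$$
These are functions of $(y,x_j)$.

*Step 1: the linear system.* Applying (8) to $f$ and to the $\rho_i$ gives
$$f=g+\sum_j\rho_jH_j,\qquad\Omega\rho=\sigma .$$
We have $\Omega=I$ at $x=o$. By Cramer's rule, $\rho_j\det\Omega$ is the determinant of $\Omega$ with its $j$-th column replaced by $\sigma$, so it does not depend on $x_j$. Since $\rho_j>0$, changing one coordinate at a time shows that $\det\Omega>0$ everywhere.

*Step 2: dependence on $y$.* By (9) and (10),
$$d_yH_j=dg\circ S_j,\qquad d_y\Omega_{ij}=-d\sigma_i\circ S_j,\qquad\langle H_j,dg\rangle=-q_j\,d\sigma_j.\tag{13}$$
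Also $\sigma_jq_j=\Delta_j(\frac12|f|^2)-\langle g,H_j\rangle$. By (9) and (13), its $y$-differential is $-\langle dg,H_j\rangle=q_j\,d\sigma_j$. Hence $q_j$ depends only on $x_j$.

*Step 3: a quadratic identity.* We claim that
$$\langle H_i,H_j\rangle=q_i\Omega_{ij}+q_j\Omega_{ji}.\tag{14}$$
For $i=j$ this follows from $\Omega_{jj}=\sigma_j/\rho_j^{\,j}$. For $i\ne j$, work at a point with $x_l=o_l$ for all $l\ne i,j$. Applying (8) to $\frac12|f-z|^2$ with $z=g(y)$ gives
$$\tfrac12|\rho_iH_i+\rho_jH_j|^2=\rho_iq_i\sigma_i+\rho_jq_j\sigma_j .$$
Substitute $\sigma_i=\Omega_{ii}\rho_i+\Omega_{ij}\rho_j$ and $\sigma_j=\Omega_{ji}\rho_i+\Omega_{jj}\rho_j$. The square terms cancel by the case $i=j$. Dividing by $\rho_i\rho_j$ gives (14).

*Step 4: the data.* Where $q_j(x_j)\neq0$, put $F_j(x_j)=H_j(\cdot,x_j)/q_j(x_j)$, a map $L\to\mathbb R^N$. Since $f$ is an immersion, there is $x_j^*$ with $q_j(x_j^*)\ne0$. Define
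$$C_j=F_j(x_j^*),\qquad K_{ij}=\Omega_{ij}(\cdot,x_j^*)/q_j(x_j^*).$$
By (13), each $F_j(x_j)$ has differential tangent to $g$ and satisfies $\langle F_j,dg\rangle=-d\sigma_j$. In particular,
$$d_y\Omega_{ij}=\langle C_i,d_yH_j\rangle.\tag{15}$$
These facts and (14) give (1).

They also show that $F_j(x_j)-C_j$ is a normal field with tangent differential, that is, a parallel normal field. Let $T_j$ be the span of these fields. For $i\ne j$, (14) gives
$$\langle F_i,F_j\rangle=\Omega_{ij}/q_j+\Omega_{ji}/q_i.$$
For fixed $y$, this is a function of $x_j$ plus a function of $x_i$. Hence $\langle F_i-C_i,F_j-C_j\rangle=0$, and $T_i\perp T_j$.

Set $u_j=H_j-q_jC_j$. This is a smooth map $M_j\to T_j$, because $H_j=0$ wherever $q_j=0$. For $i\ne j$, putting $x_i=x_i^*$ in (14) gives $\Omega_{ij}=\langle C_i,u_j\rangle+K_{ij}q_j$. Finally set
$$w_j=\Omega_{jj}-\langle C_j,u_j\rangle-K_{jj}q_j .$$
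By (15), $w_j$ is independent of $y$. By (14) with $i=j$, we have $|u_j|^2=2q_jw_j$. The triple $(u_j,q_j,w_j)$ never vanishes, since $\Omega_{jj}>0$.

Thus $f$ is given by (3) with $\mu=\rho$. The derivation of (12) used only the invertibility of $\Omega$, not the other regularity conditions or that the $v_j$ are immersions. As $f$ is an immersion, (12) now shows that every $v_j$ is an immersion and every point is regular. This proves (b).

If $f$ is adapted to the finer product, then $g$ is adapted by (4). By Lemma 9 and (13), the differential of every $F_j(x_j)$ maps $TL_l$ into $g_*TL_l$. This proves the "only if" part of (c). ∎

## 6. Proofs of Theorem 3 and Corollary 4

*Theorem 3(a).* We may assume that some factor is spherical. Let $L=\prod L_l$ be the product of the non-spherical factors, and take data as in Theorem 2(c). Apply Lemma 6 to $g$. Enlarge $T_1$ so that $\bigoplus T_j$ is the space of all parallel normal fields of $g$.

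On $\prod V_l$, the total space of $\bigoplus\nu_l$, define
$$\bar g(\xi)=g+\xi,\qquad\bar\sigma_j(\xi)=\sigma_j-\langle C_j,\xi\rangle .$$
Near the zero section $\bar g$ is an immersion with $\bar g_*TV_l=g_*TL_l\oplus\nu_l$. Its normal bundle is spanned by the fields $u\in\bigoplus T_j$. Both $du$ and $dC_j$ map $TV_l$ into $g_*TL_l$. Hence these fields $u$ are parallel along $\bar g$, and $\bar g$ is adapted. Also $d\bar\sigma_j=-\langle C_j,d\bar g\rangle$.

So $\bar g,T_j,C_j,\bar\sigma_j,K_{ij}$, together with the identity maps of the spheres $T_j\cup\{\infty\}$, are data as in Theorem 2(c). Let $\Psi$ be the resulting map. Its domain is open in the $N$-dimensional manifold $\prod V_l\times\prod(T_j\cup\{\infty\})$, and $f$ is the composition of $\Psi$ with the zero sections and the $v_j$.

Along the image of $M$, the quantities $\Omega$ and $\mu$ are those of $f$. There $d\bar g+\sum\mu_jd_yH_j$ equals $dg\circ P$ on horizontal vectors and the identity on vertical vectors. These points are therefore regular, and the zero sections are admissible. The $v_j$ are admissible by (12). The direct statements of Theorem 2, which are local, show that $\Psi$ has the required properties.

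*Theorem 3(b).* The "if" part follows from Theorem 1. Conversely, let $f$ be adapted with twisted metric. By Lemma 7, its non-spherical factors are curves. If some factor is spherical, then $\nu_l=0$ in the preceding construction. The curves are not enlarged, so the metric of $\Psi$ is twisted.

If no factor is spherical, all factors are curves and $\nu=\nu'$. Use (7), with the fibre of $\nu'$ as an additional factor. The induced metric is $\sum_i|f_*(I-A_\xi)\partial_i|^2dx_i^2+|d\xi|^2$, which is twisted.

*Theorem 3(c).* All factors are spherical by Lemma 7. Apply Theorem 2 and the construction in (a), with $L$ a point. ∎

*Corollary 4.* By (5), the eigenspaces of the symmetric operator $B^i_Z$ are invariant under all shape operators. So $B^i_Z$ is scalar on a dense set, and hence everywhere. Apply Lemma 7 and Theorem 2. ∎

## 7. Special cases and examples

**The earlier theorems.** For $k=1$, formula (2) is
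$$f=g+\frac{2\sigma\,(C+v)}{|C+v|^2},$$
the Ribaucour partial tube of [CT].

For a polar metric, take its totally geodesic factor as the only spherical factor, with $\rho\equiv1$. Section 5 gives $f=g+H$, and by (13) each $H(\cdot,x)$ is a parallel normal field of $g$. So $f$ is a partial tube over $g$. The base $g$ is an adapted immersion of a Riemannian product. Applying Section 5 to $g$, with all $\rho_j\equiv1$, gives $g=\mathrm{const}+\sum H_j(x_j)$, and $\langle H_i,H_j\rangle=0$ for $i\ne j$ by (14). So $g$ is a product of immersions. This is the main theorem of [T3].

**Examples that are not conformally polar.** Let $L$ be a point and $k=3$. Take $g=C_j=0$, $\sigma_j=1$, and $K$ skew with $K_{12}=K_{23}=K_{31}=1$. Let $v_1,v_2,v_3$ be any immersions into mutually orthogonal subspaces such that $s_j=|v_j|^2/2$ is nonconstant with values in $(0,3)$. Then
$$f=\frac{(s_2s_3+s_2-s_3+3)\,v_1+(s_3s_1+s_3-s_1+3)\,v_2+(s_1s_2+s_1-s_2+3)\,v_3}{s_1s_2s_3+s_1+s_2+s_3}$$
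is an adapted immersion of all of $M_1\times M_2\times M_3$. Its metric is $\sum\lambda_j^2|dv_j|^2$, where $\lambda_j$ is the coefficient of $v_j$.

If this metric were conformal to a polar metric with base $M_1$, then $\lambda_1/\lambda_2$ would not depend on $x_3$. But its derivative in $s_3$ is a positive multiple of $s_2-s_1-s_1s_2-3<0$. By cyclic symmetry, neither of the other factors can be the base.

**The product structure is needed.** Proposition 5 fails for orthogonal splittings into integrable, shape-invariant distributions that do not come from a product. Consider the symmetric $4\times4$ matrices conjugate to $\operatorname{diag}(a,a,b,c)$, with $a,b,c$ distinct. Fixing the eigenspace of $a$, $b$ or $c$ defines three mutually orthogonal foliations whose tangent spaces $E_a,E_b,E_c$ span the tangent bundle.

At the diagonal matrix, the normal vectors are $\operatorname{diag}(\xi',\xi_3,\xi_4)$ with $\xi'$ a symmetric $2\times2$ block. The shape operator is scalar on the line $E_a$. It equals $(\xi'-\xi_3)/(b-a)$ on $E_c\cong\mathbb R^2$ and $(\xi'-\xi_4)/(c-a)$ on $E_b\cong\mathbb R^2$. So the normal curvatures along $E_b$ and $E_c$ have the same nonzero image, the traceless blocks $\xi'$.

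**Other space forms.** Theorems 2 and 3 and Corollary 4 transfer to $\mathbb Q^N$ through a chart in which its metric is $\varphi^{-2}|dz|^2$, with $\varphi=1+\epsilon|z|^2/4$. Adaptedness and umbilicity are conformally invariant. Sphericity is preserved too, because $\varphi\circ f$ is an adapted function and, on orthogonal vectors, the Hessian of the new metric satisfies
$$\widetilde{\operatorname{Hess}}(\rho/\varphi)=\varphi^{-1}\operatorname{Hess}\rho-\rho\,\varphi^{-2}\operatorname{Hess}\varphi.$$
The chart covers $\mathbb H^N$, and an immersion of positive codimension into $\mathbb S^N$ misses a point. In codimension zero, apply Theorem 2 in $\mathbb R^{N+1}\supset\mathbb S^N$.
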